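\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Lemma}
\newcommand{\law}[1]{\overset{#1}{\Longrightarrow}}

\begin{document}

\title[Hitting times at a neutral fixed point]{A short proof of the exponential hitting-time law\\ at a neutral fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zweim\"uller proved that, for an intermittent interval map with an absolutely continuous invariant probability, the hitting time of a small neighbourhood of the neutral fixed point is asymptotically exponential. His proof transfers a limit theorem from an induced map by means of an abstract inducing theorem. We give a direct, elementary proof. The orbits that leave the neighbourhood reach the expanding branch after a deterministic time, and their distribution there converges. Ergodicity then turns an exact identity into a linear equation for the limiting Laplace transform. The lemma behind this argument also gives a short, self-contained proof of the abstract inducing theorem.
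\end{abstract}

\maketitle

\section{Introduction}

For a map $T$ preserving a probability $\mu$, let $\varphi_E(x)=\inf\{n\ge1:T^nx\in E\}$ be the hitting time of $E$, and let $\mu_Y=\mu(\,\cdot\mid Y)$. We write $\law{\mu}$ for convergence in law in $[0,\infty]$ under $\mu$. Lebesgue measure is $\lambda$, and $\mathcal E$ is an exponential random variable of mean one.

\subsection*{The theorems}
The paper \cite{Z19} has two main results: a limit law at neutral fixed points (its Theorem 5.1), and the inducing theorem from which that law is derived (its Theorem 3.1). We prove both in full, independently of each other.

\begin{theorem}\label{A}
Let $0<c<1$ and let $T:[0,1]\to[0,1]$ have two increasing branches, which extend to $C^1$ diffeomorphisms of $[0,c]$ and of $[c,1]$ onto $[0,1]$. Assume that $T'(0)=1$, that $T'>1$ elsewhere (including both one-sided derivatives at $c$), and that $T'$ has bounded variation on $[0,c]$. Let $\mu=h\,d\lambda$ be an ergodic invariant probability with $h$ continuous on $(0,1]$, and put
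\[
\kappa=h(c)/T'(c^+).
\]
If $E_k\subseteq[0,1]$ are intervals containing $0$ with $0<\lambda(E_k)\to0$, then
\[
\kappa\,\lambda(E_k)\,\varphi_{E_k}\law{\mu}\mathcal E
\qquad\text{and}\qquad
\mu(E_k)\,\varphi_{E_k}\law{\mu}\infty .
\]
\end{theorem}

This contains \cite[Theorem 5.1]{Z19}. There the two increasing full branches are $C^2$ on $(0,c]$ and on $[c,1]$ and are uniformly expanding away from $0$, while $T'$ is increasing near $0$ with $T'(0^+)=1$. So $T'$ is continuous and of bounded variation on $[0,c]$. The measure $\mu$ is the unique absolutely continuous invariant probability, and $h$ is the continuous version of its density. Uniqueness implies ergodicity, because conditioning on a nontrivial invariant set would give a second such measure. We make no use of the further hypothesis in \cite{Z19} that $|T''|$ has a decreasing integrable majorant.

Here, as in \cite{Z19}, $\mu$ and $h$ are given in the statement. Their construction is classical (see \cite{Th}) and is not our subject. Finiteness of $\mu$ is an assumption in both statements.

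For $A\subseteq Y$, let $\varphi^Y_A$ be the hitting time of $A$ under the first-return map to $Y$. Say that \emph{points of $Y$ can only reach $E$ via $A$} if, for a.e.\ $x\in Y$ and all $n\ge0$, the relation $T^nx\in E$ implies $T^jx\in A$ for some $0\le j\le n$.

\begin{theorem}[{\cite[Theorem 3.1]{Z19}}]\label{B}
Let $(X,\mathcal A,\mu,T)$ be an ergodic probability-preserving system. Let $\mu(Y)>0$ and $0<\mu(E_k)\to0$. Let $A_k\subseteq Y$ be measurable sets such that points of $Y$ can only reach $E_k$ via $A_k$.

\textup{(a)} Suppose that
\begin{equation}\label{close}
\mu(A_k)\,(\varphi_{E_k}-\varphi_{A_k})\to0\quad\text{in $\mu_Y$-probability.}
\end{equation}
Then $0<\mu(A_k)\to0$, and for every random variable $\mathsf R$ with values in $[0,\infty]$,
\[
\mu_Y(A_k)\,\varphi^Y_{A_k}\law{\mu_Y}\mathsf R
\quad\text{if and only if}\quad
\mu(A_k)\,\varphi_{E_k}\law{\mu}\mathsf R .
\]

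\textup{(b)} If $A_k\subseteq\bigcup_{m=0}^MT^{-m}E_k$ for some $M$ and all $k$, then \eqref{close} holds.
\end{theorem}

\subsection*{Earlier proofs}
Freitas, Freitas, Todd and Vaienti \cite{FFTV} obtained the exponential law for the maps with branches $x+2^px^{1+p}$ and $2x-1$, where $0<p<\sqrt5-2$. They used decay of correlations and extreme value theory. The general theorem is due to Zweim\"uller \cite{Z19}, whose proof has three parts.
\begin{enumerate}
\item The first-return map to $(c,1)$ satisfies Adler's distortion condition, by an argument going back to Thaler \cite{Th}.
\item For that map, small intervals at $c$ have asymptotically exponential hitting times. This is taken from the mixing method of \cite{HSV} or from the spectral perturbation theory of \cite{KL}.
\item Theorem \ref{B} transfers this law to $T$. Theorem \ref{B} is itself deduced from the inducing theorem of \cite{HWZ} (which extends \cite{BSTV}), the change-of-measure theorem of \cite{Z07}, and a characterization of rare events proved with the transfer operator.
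\end{enumerate}

The simplest alternative that we know is the later criterion of \cite[Section 3]{Z22}, which can replace part (2) and needs only ergodicity. It asks for short delays, during which returns to the target are unlikely, and after which the images of the conditioned measures lie in a compact set for the total variation norm. It rests on a change-of-measure theorem that is uniform over such compact sets, and on the duality between hitting and return limits. It does not apply to the $E_k$ themselves, since a proportion tending to one of $E_k$ returns in one step. One must apply it to auxiliary sets and then transfer the result.

Among later related papers, \cite{BF} proves a version of Theorem \ref{B} for point processes, and \cite{BT} finds escape rates through holes at the neutral point by inducing and transfer operators.

\subsection*{What is new}
The contribution is the proof. For Theorem \ref{A} we need none of (1)--(3), and no general criterion for exponential limits. We apply one identity to the target itself, on the time scale $1/\lambda(E_k)$. Two observations make this work.
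\begin{itemize}
\item Points that remain in the target contribute a negligible term. Points that leave it move monotonically away from $0$ for a deterministic time. Hence there are no short returns to estimate.
\item At the end of that time their distribution \emph{converges} to a single probability $\nu\ll\mu$, by the Weierstrass test. Hence it is enough to compare $\mu$ with one fixed measure.
\end{itemize}
The identity then reads $sL=\kappa(1-L)$ in the limit, where $L$ is the Laplace transform at $s$.

For Theorem \ref{B} we keep the idea of \cite{BSTV,HWZ} of changing time by the ergodic theorem. The three results listed in (3) are replaced by Birkhoff's theorem for $1_Y$ and the lemma below. No transfer operator appears, and nothing about the induced map is used except its definition.

The ingredients are classical, and we prove them here in the forms needed. Part (i) of the lemma is the Laplace transform of Kac's relation between hitting and return times, which underlies \cite{HSV,HLV}; see also \cite{Zh}. Part (ii) is a case of Eagleson's principle \cite{Ea,Z07}. The idea that ergodicity can replace mixing in such problems is from \cite{Z22}, and the focus on the escaping part of the target is from \cite{FFT,FFTV}. Step 2 below combines Denjoy's summation over disjoint intervals with the usual series for the invariant density.

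We quote only three textbook facts. The first is weak sequential compactness of bounded sets in $L^2$. The second is Birkhoff's theorem, needed only for Theorem \ref{B}. The third is that $[0,\infty]$-valued variables $R_k$ converge in law to $\mathsf R$ if and only if $\mathbb E e^{-sR_k}\to\mathbb E e^{-s\mathsf R}$ for all $s>0$, where $e^{-\infty}=0$.

\section{A lemma}

\begin{lemma}
Let $(X,\mathcal A,\mu,T)$ be an ergodic probability-preserving system.

\textup{(i)} For $E\in\mathcal A$ and $t>0$, the function $f=e^{-t\varphi_E}$ satisfies
\[
(e^t-1)\int f\,d\mu=\int_E(1-f)\,d\mu .
\]

\textup{(ii)} If $\mu(E_k)\to0$ and $0<t_k\to0$, then the functions $f_k=e^{-t_k\varphi_{E_k}}$ satisfy
\[
\int f_k\,d\nu-\int f_k\,d\mu\to0\qquad\text{for every probability }\nu\ll\mu .
\]
\end{lemma}

\begin{proof}
We have $\varphi_E(x)=1$ if $Tx\in E$, and $\varphi_E(x)=1+\varphi_E(Tx)$ otherwise. Thus
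\begin{equation}\label{one}
e^tf-f\circ T=\bigl(1_E\,(1-f)\bigr)\circ T .
\end{equation}
Integrating gives (i).

For (ii), put $g_k=f_k-\int f_k\,d\mu$. Then $|g_k|\le1$, and \eqref{one} gives
\[
\|g_k-g_k\circ T\|_{L^2(\mu)}\le e^{t_k}-1+\mu(E_k)^{1/2}\to0 .
\]
So every weak subsequential limit of $(g_k)$ in $L^2(\mu)$ is $T$-invariant with mean zero, and therefore vanishes by ergodicity. Hence $\int g_kw\,d\mu\to0$ for all $w\in L^2(\mu)$. Since $|g_k|\le1$, this extends by approximation to all $w\in L^1(\mu)$. Take $w=d\nu/d\mu$.
\end{proof}

\section{Proof of Theorem \ref{A}}

Let $u:[0,1]\to[0,c]$ and $v:[0,1]\to[c,1]$ be the inverse branches. Values of $T$ at endpoints do not matter, and we take $T0=0$ and $Tc=T1=1$. Put
\[
Y=(c,1],\qquad c_n=u^n(1),\qquad V_n=u^nY=(c_{n+1},c_n]\qquad(n\ge0).
\]
Since $u(x)<x$ for $x>0$ and $u'(0)=1$, we have $c_n\downarrow0$ and $c_{n+1}/c_n\to1$. Invariance of $\mu$ says that
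\begin{equation}\label{inv}
h=(h\circ u)\,u'+q,\qquad\text{where } q=(h\circ v)\,v' .
\end{equation}
By continuity this holds everywhere on $(0,1]$. The function $q$ is continuous on $[0,1]$, and $q(0)=\kappa$.

\subsection*{Step 1: $\kappa>0$}
Take an open interval $J$ on which $h>0$. Let $\ell$ be its length, and let $\beta=\inf_{[\ell/2,1]}T'>1$. An open interval of length at least $\ell$ has its right half in $[\ell/2,1]$. If it does not contain $c$, its image is therefore an open interval longer by at least $(\beta-1)\ell/2$. As lengths cannot exceed $1$, some $T^jJ$ contains $c$. By \eqref{inv}, $h(x)>0$ implies $h(Tx)>0$. Hence $h(c)>0$.

\subsection*{Step 2: the exit distribution converges}
For $y\in Y$ the chain rule gives
\[
\log\frac{(u^m)'(y)}{(u^m)'(1)}=\sum_{i=0}^{m-1}\bigl[\log u'(u^iy)-\log u'(c_i)\bigr].
\]
The $i$th term is at most, in absolute value, the variation of $\log u'=-\log T'\circ u$ on $V_i$. These variations are summable, because the intervals $V_i$ are disjoint. So the sums converge uniformly on $Y$ to a bounded function. Exponentiate, and normalize using $\int_Y(u^m)'\,d\lambda=\lambda(V_m)$. This gives a bounded probability density $\rho$ on $Y$ such that
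\begin{equation}\label{rho}
(u^m)'/\lambda(V_m)\to\rho\quad\text{uniformly on }Y.
\end{equation}

For a Borel set $B\subseteq Y$, integrating \eqref{inv} over $u^mB$ gives
\[
\mu(u^mB)-\mu(u^{m+1}B)=\int_B(q\circ u^m)\,(u^m)'\,d\lambda .
\]
Sum over $m\ge n$. Since $\mu(u^mB)\le\mu(V_m)\to0$, we obtain
\begin{equation}\label{pn}
\mu(u^nB)=\int_Bp_n\,d\lambda,\qquad\text{where } p_n=\sum_{m\ge n}(q\circ u^m)\,(u^m)' .
\end{equation}
By \eqref{rho}, the $m$th term of this series is $\lambda(V_m)(\kappa\rho+o(1))$, uniformly on $Y$. As $\sum_{m\ge n}\lambda(V_m)=c_n$, it follows that
\begin{equation}\label{exit}
p_n/c_n\to\kappa\rho\quad\text{uniformly on }Y.
\end{equation}

We need two consequences. First, the probability $\nu=\rho\,d\lambda$ on $Y$ satisfies $\nu\ll\mu$. Indeed $\kappa\nu(B)=\lim_n\mu(u^nB)/c_n$, and $\mu(u^nB)\le\mu(T^{-n}B)=\mu(B)$. Second, taking $B=Y$,
\begin{equation}\label{mass}
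\mu(V_n)\sim\kappa c_n .
\end{equation}
Thus $\sum c_n<\infty$. Since $(c_n)$ decreases, $nc_n\le2\sum_{m\ge n/2}c_m\to0$.

\subsection*{Step 3: the Laplace transform}
Fix $s>0$, and for $n\ge1$ put
\[
\varphi_n=\varphi_{[0,c_n]},\qquad f_n=e^{-sc_n\varphi_n},\qquad L_n=\int f_n\,d\mu .
\]
Split the target as $[0,c_n]=[0,c_{n+1}]\cup V_n$. On $[0,c_{n+1}]$ we have $\varphi_n=1$. A point $u^ny\in V_n$ moves through $V_{n-1},\dots,V_0$, all outside the target, and is at $y$ after $n$ steps. So $\varphi_n(u^ny)=n+\varphi_n(y)$. Part (i) of the lemma and \eqref{pn} now give the exact identity
\[
(e^{sc_n}-1)L_n=(1-e^{-sc_n})\,\mu([0,c_{n+1}])+\int_Y\bigl(1-e^{-snc_n}f_n\bigr)\,p_n\,d\lambda .
\]
Divide by $c_n$. The first term on the right is then at most $s\mu([0,c_{n+1}])\to0$. In the second, use $nc_n\to0$ and \eqref{exit}, and then part (ii) of the lemma:
\[
sL_n=\kappa\int(1-f_n)\,d\nu+o(1)=\kappa(1-L_n)+o(1).
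\]
Hence $L_n\to\kappa/(\kappa+s)$, the Laplace transform of $\mathcal E/\kappa$. This proves $\kappa c_n\varphi_n\law{\mu}\mathcal E$.

\subsection*{Step 4: arbitrary intervals}
Define $n=n(k)\to\infty$ by $c_{n+1}<\lambda(E_k)\le c_n$. Then $[0,c_{n+1}]\subseteq E_k\subseteq[0,c_n]$, so
\[
c_{n+1}\varphi_n\le\lambda(E_k)\,\varphi_{E_k}\le c_n\varphi_{n+1}.
\]
Since $c_{n+1}/c_n\to1$, both bounds converge in law to $\mathcal E/\kappa$. This is the first assertion. For each fixed $K$, \eqref{mass} gives
\[
\mu(E_k)\ge\sum_{j=1}^K\mu(V_{n+j})\sim K\kappa\,\lambda(E_k).
\]
Hence $\mu(E_k)/\lambda(E_k)\to\infty$. As $\mathcal E>0$ almost surely, the second assertion follows from the first. \qed

\section{Proof of Theorem \ref{B}}

Write $E=E_k$, $A=A_k$ and $a=\mu(A_k)$; all limits are as $k\to\infty$. By ergodicity almost every point of $Y$ visits $E$, and hence $A$. So $a>0$, and all the hitting times are finite almost everywhere.

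\smallskip
(b) We have $a\le(M+1)\mu(E)\to0$. The two assumptions on $A$ give $\varphi_A\le\varphi_E\le\varphi_A+M$ a.e.\ on $Y\setminus A$. Since $\mu_Y(A)\to0$ and $aM\to0$, this proves \eqref{close}.

\smallskip
(a) Since $\mu(\varphi_E\le N)\le N\mu(E)$, we have $\varphi_E\to\infty$ in probability. Suppose that $a\ge\delta>0$ along a subsequence. Along it, \eqref{close} gives $\varphi_A\to\infty$ in $\mu_Y$-probability. For fixed $t>0$, part (i) of the lemma, applied to $A\subseteq Y$, then yields
\[
\delta\le a\le e^t-1+\int_Ye^{-t\varphi_A}\,d\mu\longrightarrow e^t-1 .
\]
This is false for small $t$. Hence $a\to0$, and so $\varphi_A\to\infty$ in probability along the whole sequence.

On $Y$ we have $\varphi^Y_A=\sum_{i=1}^{\varphi_A}1_Y\circ T^i$. By Birkhoff's theorem, $N^{-1}\sum_{i=1}^N1_Y\circ T^i\to\mu(Y)$ almost everywhere. An a.e.\ convergent sequence, evaluated at an index that tends to infinity in probability, converges in probability. Together with \eqref{close}, this gives
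\[
\frac{\mu_Y(A)\,\varphi_A^Y}{a\,\varphi_A}\to1
\quad\text{and}\quad
a\varphi_A-a\varphi_E\to0
\qquad\text{in $\mu_Y$-probability.}
\]
For $x,y>0$ we have $|e^{-x}-e^{-y}|\le\min\{|\log(x/y)|,\,|x-y|\}$. So for each $s>0$, bounded convergence and then part (ii) of the lemma, with $t_k=sa$ and $\nu=\mu_Y$, give
\[
\int e^{-s\mu_Y(A)\varphi_A^Y}\,d\mu_Y
=\int e^{-sa\varphi_E}\,d\mu_Y+o(1)
=\int e^{-sa\varphi_E}\,d\mu+o(1).
\]
Thus one sequence of Laplace transforms converges to that of $\mathsf R$ if and only if the other does. \qed

\end{document}
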